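\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dif}{\mathop{}\!\mathrm d}
\newcommand{\leff}{\ell_{\mathrm{eff}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Homogenization of SGD beyond least squares:\\
{\Large All-time dynamics and the effective loss}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

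\begin{abstract}
We determine the high-dimensional behavior of multi-pass stochastic gradient descent (SGD), with batch size one and non-vanishing learning rate, on $\ell^2$-regularized empirical risk minimization with a general smooth convex loss. The samples may have dependent coordinates, as random features do, and the labels need not follow any model. We construct a Gaussian process with memory that extends homogenized SGD beyond least squares, and prove that it predicts the test risk up to a polynomially small error, uniformly in the number of epochs. For a constant learning rate we identify the long-time limit. SGD fluctuates around the minimizer of a \emph{different} empirical risk, which has the same data and penalty but a convex \emph{effective loss}. This gives an exact formula for the limiting excess risk of SGD. Unlike for least squares, the excess can be negative, and we give examples where SGD improves on gradient flow by an arbitrarily large factor.
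\end{abstract}

\section{Introduction}

Many learning methods fit their parameters by minimizing an empirical risk,
\begin{equation}\label{eq:erm}
\min_{x\in\R^d}\ \sum_{i=1}^n \ell(a_i\cdot x,b_i)+\frac\delta2|x|^2 ,
\end{equation}
in which the sample size $n$ and the dimension $d$ are both large. The usual algorithm is SGD, run for many passes over the same data at a learning rate that does not vanish. Does the noise of this algorithm change what is learned, and can the change be for the better?

Paquette, Paquette, Adlam and Pennington \cite{PPAP,PPAP2} answered this for the square loss. There SGD is equivalent to a diffusion, \emph{homogenized SGD}, whose mean is gradient flow and whose noise adds a nonnegative term to the risk. For other losses the picture changes. Each sample is visited about once per epoch, each visit moves its prediction by an amount of order one, and a nonlinear gradient feels more than the variance of these jumps. Fan and Wang \cite{FW} recently found the correct limit over a bounded number of epochs, for isotropic data with independent entries, and left its long-time behavior open.

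We answer the question for smooth convex losses.
\begin{itemize}
\item We define homogenized SGD for a general loss and show that it tracks SGD for all time (Theorem~\ref{thm:dyn}).
\item We show that constant-step SGD solves \eqref{eq:erm} with $\ell$ replaced by a convex effective loss, up to fluctuations of known covariance (Theorem~\ref{thm:limit}). The implicit regularization of SGD is thus a change of loss, and the penalty is untouched.
\item We show that this change can improve generalization by an arbitrarily large factor (Theorem~\ref{thm:examples}).
\end{itemize}

\subsection{Formal problem setup}

Fix $\delta,K,L>0$. Primes denote derivatives of a loss in its first argument.

\begin{assumption}[Data]\label{as:data}
The pairs $(a_i,b_i)$ are independent copies of $(a,b)$. The vector $a\in\R^d$ is the image of a standard Gaussian vector, of any dimension, under a $K/\sqrt n$-Lipschitz map. It satisfies $\E a=0$ and $\E|a|^2=1$.
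\end{assumption}

The label $b$ may depend on $a$ in any way. The covariance $\Sigma=\E aa^T$ has $\tr\Sigma=1$ and $\|\Sigma\|\le K^2/n$. So $d\ge n/K^2$, and there is no upper bound on $d$.

\begin{assumption}[Loss]\label{as:loss}
The function $\ell(\cdot,b)$ is $C^5$, with $0\le\ell''\le L$ and with derivatives of orders $3,4,5$ bounded by $K$. The variable $\ell'(0,b)$ has subgaussian norm at most $K$.
\end{assumption}

Predictions are of order one and $|x|$ is of order $\sqrt n$. This is the scaling of \cite{PPAP} with $x$ and $b$ multiplied by $\sqrt n$.

\begin{definition}[Statistics]\label{def:stat}
A \emph{statistic} is a deterministic function $\cR:\R^d\to\R$ of one of two kinds. For each we define its value $\cR[x,\bm V]$ at a mean $x$ and a covariance matrix $\bm V$.
\begin{enumerate}
\item A quadratic with $n\|\nabla^2\cR\|+\sqrt n|\nabla\cR(0)|\le K$. Set $\cR[x,\bm V]=\cR(x)+\frac12\tr(\nabla^2\cR\,\bm V)$.
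\item A finite test risk $\cR(x)=\E\,\phi(a\cdot x,b)$, where $\phi''$, $\phi'''$ and the subgaussian norm of $\phi'(0,b)$ are bounded by $K$. Set $\cR[x,\bm V]=\E\,\phi(a\cdot x+\xi,b)$ with an independent $\xi\sim N(0,\tr\Sigma\bm V)$.
\end{enumerate}
\end{definition}

\paragraph{Notation.}
$A$ is the matrix with rows $a_i$, and $\E_0$ is expectation conditional on the data. Sums over $\lambda$ run over the eigenvalues of $\Sigma$, with multiplicity. Constants in $\lesssim$ and $O(\cdot)$ depend only on the constants in the assumptions. An event holds with overwhelming probability (w.o.p.) if, for every $D$, it fails with probability at most $n^{-D}$ once $n\ge n_0(D)$. We call the data \emph{regular} if $\|A\|\lesssim1$ and $\frac1n\sum_i\ell'(0,b_i)^2\lesssim1$. This holds w.o.p.\ (Section~\ref{sec:loo}).

\subsection{Algorithmic setup}

With $i_0,i_1,\dots$ independent and uniform in $\{1,\dots,n\}$, SGD is the recursion
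\begin{equation}\label{eq:sgd}
x_{k+1}=x_k-\gamma(k/n)\Big(\ell'(a_{i_k}\cdot x_k,b_{i_k})\,a_{i_k}+\frac\delta n\,x_k\Big).
\end{equation}

\begin{assumption}[Learning rate and initialization]\label{as:lr}
The schedule $\gamma$ is $K$-Lipschitz, and $0<\gamma_0\le\gamma(t)\le\gamma_1<2/L$. The vector $x_0$ is deterministic and $|x_0|^2\le Kn$.
\end{assumption}

Since $|a_i|\approx1$, the bound $2/L$ is the usual stability limit for one gradient step on one sample.

\subsection{Homogenized SGD for a general loss}\label{sec:hsgd}

In this subsection the data are fixed. Let $\Gamma'=\gamma$. We call a kernel $R(t,s)$, $s\le t$, \emph{passive} if
\[
R(t,s)=e^{-\delta(\Gamma(t)-\Gamma(s))}\varrho(t,s)
\]
for a continuous, symmetric, positive semidefinite kernel $\varrho$ with $\varrho(t,t)=1$.

Fix a starting time $t_0\ge-\infty$. An \emph{input} $(\omega,R,C)$ consists of continuous paths $\omega_1,\dots,\omega_n$, a passive kernel $R$, and a continuous covariance kernel $C$. Let $g$ be a centered Gaussian process with covariance $C$, and let $N$ be an independent rate-one Poisson process on $(t_0,\infty)$. The prediction on sample $i$ is modeled by the \emph{one-sample process}
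\begin{equation}\label{eq:Z}
Z_i(t)=\omega_i(t)+g(t)-\int_{(t_0,t)}R(t,s)\gamma(s)f_i(s)\dif N(s),\qquad f_i(t)=\ell'(Z_i(t),b_i).
\end{equation}
Here $\omega_i+g$ stands for the prediction made without sample $i$, and $R$ describes how the effect of each visit fades. Put
\[
F_i(t)=\E f_i(t),\qquad \varphi_i(\dif t)=f_i(t)\dif N(t)-F_i(t)\dif t .
\]
Write $\av{\cdot}$ for the expectation over $g$, $N$ and a uniform index $i$. The \emph{response} $\chi$ is the causal linear operator for which $(\chi v)(t)$ is the derivative of $\av{f_i(t)}$ when every $\omega_i$ is perturbed in the direction $v$.

These quantities drive a deterministic path $\hat x$ and one scalar process per eigenvalue:
\begin{align}
\dif\hat x&=-\gamma\Big(\delta\hat x+\sum_ia_iF_i\Big)\dif t,\label{eq:xhat}\\
\dif Y_\lambda&=-\gamma\big(\delta Y_\lambda+n\lambda\,\chi Y_\lambda\big)\dif t-\gamma\sqrt{n\lambda}\,\varphi_i(\dif t),\qquad Y_\lambda(t_0)=0 .\label{eq:Y}
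\end{align}
Let $G_\lambda(\cdot,s)$ vanish before $s$, equal $1$ at $s$, and solve $\partial_tG_\lambda=-\gamma(\delta+n\lambda\chi)G_\lambda$ afterwards. Then
\[
Y_\lambda(t)=-\sqrt{n\lambda}\int_{t_0}^tG_\lambda(t,s)\gamma(s)\varphi_i(\dif s).
\]
When $t_0=-\infty$, the process \eqref{eq:Z} is the limit of the processes started at earlier and earlier times, and \eqref{eq:xhat}--\eqref{eq:Y} are solved by integrating over the whole past. Finally set
\[
V_\lambda(t,s)=\av{Y_\lambda(t)Y_\lambda(s)},\qquad R^\sharp=\sum_\lambda\lambda G_\lambda,\qquad C^\sharp=\sum_\lambda\lambda V_\lambda .
\]
Let $\bm G$ and $\bm V$ be the functions of $\Sigma$ with eigenvalues $G_\lambda$ and $V_\lambda$.

\begin{definition}[Homogenized SGD]
An input is a \emph{solution} if
\begin{equation}\label{eq:closed}
\E Z_i(t)=a_i\cdot\hat x(t)\ \text{ for all }i,t,\qquad R=R^\sharp,\qquad C=C^\sharp .
\end{equation}
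\emph{Homogenized SGD} is the Gaussian process with mean $\hat x(t)$ and covariance $\bm V(t,s)$. For constant $\gamma$, a solution is \emph{stationary} if $t_0=-\infty$, the $\omega_i$ are constant, and $R$ and $C$ depend only on $t-s$. We then write $\hat x_\infty$ and $\bm V_\infty$ for the constant values of $\hat x(t)$ and $\bm V(t,t)$.
\end{definition}

\begin{proposition}\label{prop:exist}
Suppose the data are regular. There is a solution with $t_0=0$ and $\hat x(0)=x_0$, and for constant $\gamma$ there is a stationary solution. In each case $\hat x(t)$ and $\bm V(t,t)$ are the same for all solutions.
\end{proposition}

\subsection{Comparison between SGD and homogenized SGD}

\begin{theorem}[Homogenization for all time]\label{thm:dyn}
Suppose Assumptions~\ref{as:data}--\ref{as:lr} hold, and let $\cR$ be a statistic. Take the solution with $t_0=0$ and $\hat x(0)=x_0$. For every $t\ge0$, w.o.p.,
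\[
\frac1{\sqrt n}\big|\E_0x_{\lfloor tn\rfloor}-\hat x(t)\big|+\big|\cR(x_{\lfloor tn\rfloor})-\cR[\hat x(t),\bm V(t,t)]\big|\le n^{-1/17}.
\]
The threshold $n_0(D)$ does not depend on $t$.
\end{theorem}

\subsection{The effective loss}

Let $\gamma$ be constant and let $R$ and $C$ depend only on $t-s$. For a label $b$ and a number $\omega$, let $Z^{\omega,b}$ be the process \eqref{eq:Z} with $t_0=-\infty$ and constant path $\omega$.

\begin{proposition}\label{prop:eff}
The map $\omega\mapsto\E Z^{\omega,b}(0)$ is a bi-Lipschitz bijection of $\R$. The relation
\begin{equation}\label{eq:leff}
\leff'\big(\E Z^{\omega,b}(0),\,b\big)=\E\,\ell'\big(Z^{\omega,b}(0),\,b\big)
\end{equation}
defines, up to an additive constant, a convex function $\leff(\cdot,b)$. Its derivative is $(1/L-\gamma/2)^{-1}$-Lipschitz.
\end{proposition}

So $\leff'(z,b)=\E\,\ell'(z+\xi,b)$ for a centered variable $\xi$ whose law depends on $(z,b)$. It combines Gaussian noise from the other samples with the sample's own Poisson jumps.

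\begin{theorem}[What SGD converges to]\label{thm:limit}
Suppose Assumptions~\ref{as:data}--\ref{as:lr} hold with constant $\gamma$. Let $\leff$ be the effective loss of a stationary solution. Then
\begin{equation}\label{eq:efferm}
\hat x_\infty=\argmin_{x\in\R^d}\ \sum_{i=1}^n\leff(a_i\cdot x,b_i)+\frac\delta2|x|^2 .
\end{equation}
For every statistic $\cR$ and every $k$, w.o.p.\ and uniformly in $k$,
\[
\frac1{\sqrt n}\big|\E_0x_k-\hat x_\infty\big|+\big|\cR(x_k)-\cR[\hat x_\infty,\bm V_\infty]\big|\lesssim n^{-1/17}+e^{-\gamma\delta k/n}.
\]
\end{theorem}

The first term compares two vectors computed from the same data set, which says more than the equality of their risks. Let $x_{\rm erm}$ be the minimizer of \eqref{eq:erm}, that is, the limit of gradient flow. The limiting excess risk of SGD is
\begin{equation}\label{eq:excess}
\underbrace{\cR(\hat x_\infty)-\cR(x_{\rm erm})}_{\text{change of loss}}\ +\ \underbrace{\cR[\hat x_\infty,\bm V_\infty]-\cR(\hat x_\infty)}_{\text{fluctuation}} .
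\end{equation}
The second term is nonnegative when the quadratic, or the test loss $\phi$, is convex. In that case SGD does no better than the convex M-estimator \eqref{eq:efferm}. The first term has no fixed sign.

\subsection{Motivating applications}

\paragraph{Least squares.}
If $\ell'$ is affine, then \eqref{eq:xhat} and \eqref{eq:closed} reduce to gradient flow, and \eqref{eq:leff} gives $\leff=\ell$. Only the fluctuation term of \eqref{eq:excess} remains. This explains why the noise never helps in \cite{PPAP,PPAP2}.

\paragraph{Logistic and robust regression with random features.}
Let $a$ be proportional to $\sigma(W\zeta)$. Here $\zeta$ is standard Gaussian, $\sigma\neq0$ is odd and Lipschitz, and $W$ has $d\gtrsim n$ rows of unit length and bounded operator norm. Assumption~\ref{as:data} holds conditionally on $W$. Assumption~\ref{as:loss} holds for the logistic loss and for smoothed Huber losses, however the labels are generated.

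\paragraph{Noise can improve generalization.}
In both examples below $\E[b\mid a]=a\cdot\beta$, and $\cR$ is the excess squared prediction error.

\begin{theorem}\label{thm:examples}
Let $a\sim N(0,I/d)$, $|\beta|^2=d$, $\cR(x)=|x-\beta|^2/d$ and $n=\alpha d$. Run SGD from $x_0=0$ with $\gamma=\delta=1$ for $k\ge n\log^2n$ steps. The following hold with probability tending to one as $d\to\infty$.
\begin{enumerate}
\item[(a)] Let $b=a\cdot\beta\pm1$ with an independent uniform sign. Let $\ell(z,b)=\rho(z-b)$, where $\rho$ is smooth and even, and $\rho''$ is nonzero, takes values in $[0,1]$, and is supported in $[-\frac12,\frac12]$. For large $\alpha$,
\[
\cR(\E_0x_k)\lesssim\frac{\log\alpha}\alpha .
\]
Every minimizer of \eqref{eq:erm}, for every nonnegative ridge parameter, has $\cR\gtrsim1/\log\alpha$. The constants depend only on $\rho$.
\item[(b)] For every $\varepsilon>0$ there are a loss satisfying Assumption~\ref{as:loss} with $L=1$, a label distribution, and an $\alpha$, such that $\cR(x_k)\le\varepsilon$. Gradient flow from $0$ has $\cR\ge1-\varepsilon$ at all times, for every nonnegative ridge parameter.
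\end{enumerate}
\end{theorem}

In (a) the population loss is minimized at $\beta$, so the gain is a reduction of overfitting. In (b) the effective loss also corrects a bias, and even the last iterate benefits.

\subsection{Related work}

Multi-pass SGD on high-dimensional least squares was solved in \cite{PLPP,PPAP,PPAP2}. For nonlinear models, one-pass SGD is well understood \cite{BGJ,CPPS}. With data reuse the main tool has been dynamical mean-field theory. It is rigorous for gradient flow \cite{CCM} and for batches of size proportional to $n$ \cite{GTMKZ}, and the stationary noise of the latter was studied by physics methods in \cite{MU}. Nishiyama and Imaizumi \cite{NI} treat a diffusion approximation of SGD.

The closest work is that of Fan and Wang \cite{FW}, who introduced a Poisson-driven scalar Volterra equation for multi-pass SGD. Equation \eqref{eq:Z} is a version of theirs, conditional on the data. They allow nonconvex multi-index losses, which we do not. We obtain uniformity in time, a rate, dependent coordinates, arbitrary labels, and the long-time limit.

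In fixed dimension, Dieuleveut, Durmus and Bach \cite{DDB} expand the stationary bias of SGD for small $\gamma$. The idea that SGD sees a smoothed objective appears in \cite{KLY}. Theorem~\ref{thm:limit} gives it an exact form at non-vanishing $\gamma$. It also connects SGD with the theory of high-dimensional M-estimators \cite{EBBLY,TAH}.

Our leave-one-out expansion follows the approach of \cite{EBBLY}, and our normal approximation is in the spirit of \cite{Chatterjee}. Uniformity in time comes from an energy inequality for \eqref{eq:closed}. It uses an extremal coupling of Gaussian fields, which resembles the Gaussian comparison used for static problems in \cite{TAH}. We do not expect the exponent $1/17$ to be optimal.

\paragraph{Organization.}
Section~\ref{sec:one} studies the one-sample process. Section~\ref{sec:stab} proves that \eqref{eq:closed} is stable and solvable. Section~\ref{sec:loo} contains the probabilistic estimates for SGD. Section~\ref{sec:main} shows that SGD produces an approximate solution, and proves Theorems~\ref{thm:dyn} and~\ref{thm:limit}. Section~\ref{sec:ex} proves Theorem~\ref{thm:examples}.

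\section{The one-sample process}\label{sec:one}

Put $\kappa=\gamma_0\delta$ and $w(t)=e^{2\delta\Gamma(t)}$. We often omit the label. Since $0\le\ell''\le L$,
\begin{equation}\label{eq:coco}
(\ell'(z)-\ell'(z'))(z-z')\ge L^{-1}(\ell'(z)-\ell'(z'))^2 .
\end{equation}
Call $u=\omega_i+g$ the \emph{field} in \eqref{eq:Z}. The value $Z(t)$ depends on $u$ only at $t$ and at the earlier points of $N$.

\begin{lemma}\label{lem:one}
Let $R$ be passive.
\begin{enumerate}
\item[(i)] With $s$ running over the points of $N$ before $t$,
\[
|Z(t)-u(t)|\lesssim\sum_se^{-\kappa(t-s)}|\ell'(u(s))|,\qquad \Big|\frac{\partial Z(t)}{\partial u(s)}\Big|\le2e^{-\kappa(t-s)} .
\]
\item[(ii)] If there are $k$ such points, the derivatives of $\ell'(Z(t))$ in the field values, of orders $1$ to $4$, are $\lesssim(1+k)^{O(1)}$.
\item[(iii)] The response satisfies
\[
|\chi v(t)|\lesssim|v(t)|+\int_{t_0}^te^{-\kappa(t-s)}|v(s)|\dif s,\qquad \int_{t_0}^tw\gamma\,v\,\chi v\dif s\ge0 .
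\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varrho(t,s)=e_t\cdot e_s$ with unit vectors $e_t$ in a Hilbert space. Then $Z(t)=u(t)+e_t\cdot\psi(t-)$, where $\psi$ starts at $0$, decays at rate $\gamma\delta$, and at each point $s$ of $N$ undergoes the map
\[
\psi\mapsto\psi-\gamma(s)\,\ell'(u(s)+e_s\cdot\psi)\,e_s .
\]
This map is nonexpansive because $\gamma L<2$. It moves the origin by $\gamma|\ell'(u(s))|$, and it is $2$-Lipschitz in $u(s)$. This gives (i). It also shows that processes started at earlier and earlier times converge exponentially fast.

Each higher derivative of $\psi$ obeys the same linearized, nonexpansive recursion, with a source that is polynomial in lower derivatives. Induction on the order gives (ii).

The first bound in (iii) follows from (i). For the second, let a dot denote the derivative in the direction $v$. At a point of $N$, the quantity $|\dot\psi|^2$ increases by
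\[
-2\gamma\dot f(\dot Z-v)+\gamma^2\dot f^2\le2\gamma\dot fv ,
\]
since $\dot f\dot Z\ge\dot f^2/L$. Between points, $w|\dot\psi|^2$ is constant. Hence $\int w\gamma\dot fv\dif N\ge0$. Take expectations, using that $\dot f$ is predictable.
\end{proof}

\begin{lemma}\label{lem:G}
We have $|G_\lambda(t,s)|\le e^{-\kappa(t-s)}$, and $G_\lambda(t,s)$ is $O(1)$-Lipschitz in $t$, $s$ and $n\lambda$ for $s\le t$. The kernel $R^\sharp$ is passive. Moreover, for $s\le t$,
\begin{equation}\label{eq:Ybd}
\av{Y_\lambda(t)^2}\lesssim n\lambda\int_{t_0}^te^{-\kappa(t-r)}\av{f(r)^2}\dif r,\qquad
\sum_\lambda\lambda\av{(Y_\lambda(t)-Y_\lambda(s))^2}\lesssim(t-s)\sup_{r\le t}\av{f(r)^2}.
\end{equation}
\end{lemma}

\begin{proof}
A continuous kernel with $R(s,s)=1$ is passive exactly when
\begin{equation}\label{eq:passive}
\sum_kw(s_k)\Big(c_k^2+2c_k\sum_{l<k}R(s_k,s_l)c_l\Big)\ge0
\end{equation}
for all $s_1<s_2<\cdots$ and real $c_k$. Let $v=\sum_kc_kG_\lambda(\cdot,s_k)$. Between jumps, $(wv^2)'=-2n\lambda w\gamma\,v\chi v$. By Lemma~\ref{lem:one}(iii), $wv^2$ is at most the sum of its jumps. One impulse gives the bound on $G_\lambda$. Several give \eqref{eq:passive} for $G_\lambda$, and hence for the convex combination $R^\sharp$.

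The equation bounds $\partial_tG_\lambda$, and Duhamel's formula bounds the derivative in $n\lambda$. For $s<s'$, the restriction of $G_\lambda(\cdot,s)$ to $[s',\infty)$ solves the equation with initial value $1+O(s'-s)$ and forcing $O(s'-s)$. This gives the Lipschitz bound in $s$.

Finally, $\varphi=(f-F)\dif t+f(\dif N-\dif t)$. So for a deterministic function $k$,
\begin{equation}\label{eq:kphi}
\Big\langle\Big(\int k\,\varphi\Big)^2\Big\rangle\le2(\|k\|_1+\|k\|_\infty)\int|k|\av{f^2}\dif t .
\end{equation}
Together with \eqref{eq:Y} this gives \eqref{eq:Ybd}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eff}]
Write $m(\omega)=\E Z^{\omega,b}(0)$ and $F(\omega)=\E f(0)$. Both are Lipschitz by Lemma~\ref{lem:one}(i), and $m=\omega-\gamma F\int_0^\infty R$. Run two values of $\omega$ with the same $g$ and $N$, and let $\Delta$ denote differences. The vector $\psi^\circ=\Delta\psi-\E\Delta\psi$ satisfies $e_t\cdot\psi^\circ=\Delta Z-\Delta m$. By stationarity,
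\[
0=\frac{\dif}{\dif t}\E|\psi^\circ|^2=-2\gamma\delta\,\E|\psi^\circ|^2-2\gamma\,\E[\Delta f(\Delta Z-\Delta m)]+\gamma^2\E(\Delta f)^2 .
\]
Then \eqref{eq:coco} gives
\[
\Delta F\,\Delta m\ge(1/L-\gamma/2)\,\E(\Delta f)^2\ge(1/L-\gamma/2)(\Delta F)^2 .
\]
Thus $|\Delta F|\le(1/L-\gamma/2)^{-1}|\Delta m|$, and so $|\Delta\omega|\lesssim|\Delta m|$. Therefore $m$ is a bi-Lipschitz bijection, and $F$ is a nondecreasing Lipschitz function of $m$.
\end{proof}

\section{Stability of homogenized SGD}\label{sec:stab}

Throughout this section the data are regular. An input on $(t_0,T]$ has \emph{size} $B\ge1$ if
\[
\frac1n|\omega(t)|^2+C(t,t)+\frac1n|\hat x(t)|^2\le B^2\quad\text{for all }t.
\]
By Lemmas~\ref{lem:one} and~\ref{lem:G}, the quantities $\av{f^2}$, $\frac1n\sum_\lambda\av{Y_\lambda^2}$ and $C^\sharp(t,t)$ are then $\lesssim B^2$. The input has \emph{error} $\varepsilon\le1$ if, for all $s\le t$,
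\begin{equation}\label{eq:approx}
\frac1n\sum_i\big(\E Z_i(t)-a_i\cdot\hat x(t)\big)^2\le\varepsilon^2,\qquad
|R-R^\sharp|(t,s)\le\varepsilon e^{-\kappa(t-s)/2},\qquad
\E\big(g(t)-g^\sharp(t)\big)^2\le\varepsilon^2 ,
\end{equation}
where $(g,g^\sharp)$ is some centered, jointly Gaussian pair with marginal covariances $C$ and $C^\sharp$.

\begin{proposition}[Stability]\label{prop:stab}
Take two inputs of size $B$ and error $\varepsilon$. Suppose both start no later than $t_1$ and use the same schedule on $[t_1,T]$. Then
\[
\frac1{\sqrt n}|\hat x^1(T)-\hat x^2(T)|+\frac1{nB}\sum_\lambda|V^1_\lambda(T,T)-V^2_\lambda(T,T)|\lesssim B\big(\sqrt\varepsilon+e^{-\kappa(T-t_1)}\big).
\]
The exponential term is absent if both start at $t_1$ from the same vector.
\end{proposition}

\begin{proof}
Run the two systems with the same $i$ and $N$, and with a jointly Gaussian pair $(g^1,g^2)$, independent of $N$, to be chosen. Extend $g^1,g^2,Y^1_\lambda,Y^2_\lambda$ by zero before their starting times. Let $\Delta$ denote differences, and put
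\[
\cE(t)=\frac1n|\Delta\hat x(t)|^2+\frac1n\sum_\lambda\av{\Delta Y_\lambda(t)^2}.
\]

\emph{Step 1. An energy identity.}
For a $2\times2$ covariance kernel $\mathsf C$ of a centered pair $(h^1,h^2)$, define
\[
\mathfrak b_t(\mathsf C)=\E\big[(h^1-h^2)(t)\,(\chi^1h^1-\chi^2h^2)(t)\big].
\]
This is a linear functional of $\mathsf C$, and the operators $\chi^1,\chi^2$ do not depend on the coupling. Let $\mathsf C_g$ be the covariance of $(g^1,g^2)$. Let $\mathsf C_Y$ have entries $\sum_\lambda\lambda\av{Y^p_\lambda(t)Y^q_\lambda(s)}$ for $p,q\in\{1,2\}$.

Put $P=\frac1n\sum_\lambda\sqrt{n\lambda}\,Y_\lambda=-\int R^\sharp\gamma\varphi$. Apply It\^o's formula to \eqref{eq:xhat}--\eqref{eq:Y}. Since $\sum_\lambda\lambda=1$ and $Y_\lambda$ is centered for each $i$,
\[
\cE'=-2\gamma\delta\cE-2\gamma\av{\Delta f\,(a_i\cdot\Delta\hat x+\Delta P)}-2\gamma\,\mathfrak b_t(\mathsf C_Y)+\gamma^2\av{(\Delta f)^2}.
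\]
By \eqref{eq:Z}, $Z_i=\E Z_i+g-\int R\gamma\varphi_i$. So \eqref{eq:approx} and \eqref{eq:kphi} show that $a_i\cdot\hat x+P$ is within $O(\varepsilon B)$ of $Z_i-g$ in $L^2$. Gaussian integration by parts gives $\av{\Delta f\,\Delta g}=\mathfrak b_t(\mathsf C_g)$. Hence
\begin{equation}\label{eq:energy}
\cE'=-2\gamma\delta\cE-\gamma\av{2\Delta f\Delta Z-\gamma(\Delta f)^2}+2\gamma\big(\mathfrak b_t(\mathsf C_g)-\mathfrak b_t(\mathsf C_Y)\big)+O(\varepsilon B^2).
\end{equation}
The second term is nonpositive by \eqref{eq:coco}. Therefore
\begin{equation}\label{eq:integrated}
\cE(T)\le e^{-2\kappa(T-t_1)}\cE(t_1)+\mathfrak B(\mathsf C_g)-\mathfrak B(\mathsf C_Y)+O(\varepsilon B^2),\qquad
\mathfrak B=\int_{t_1}^T\frac{2\gamma(t)w(t)}{w(T)}\,\mathfrak b_t\dif t .
\end{equation}

\emph{Step 2. Choice of the coupling.}
Let $\mathfrak B_*$ be the infimum of $\mathfrak B$ over all $2\times2$ covariance kernels with diagonal entries $C^{1\sharp}$ and $C^{2\sharp}$. For every coupling, $\mathsf C_Y$ is such a kernel. Thus $\mathfrak B(\mathsf C_Y)\ge\mathfrak B_*$.

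Given $\eta>0$, take a Gaussian pair $(g^{1\sharp},g^{2\sharp})$ that attains the infimum to within $\eta$. Attach $g^1$ to $g^{1\sharp}$ and $g^2$ to $g^{2\sharp}$, conditionally independently, by the couplings in \eqref{eq:approx}. Lemma~\ref{lem:one}(iii) gives
\[
\mathfrak B(\mathsf C_g)\le\mathfrak B_*+\eta+O(\varepsilon B).
\]
This coupling need not be causal. That is harmless, because both Gaussian paths are independent of $N$ and may be revealed at the outset.

Now \eqref{eq:integrated} gives $\cE(T)\le e^{-2\kappa(T-t_1)}\cE(t_1)+\eta+O(\varepsilon B^2)$. Also $\cE(t_1)\lesssim B^2$, and $\cE(t_1)=0$ for a common start. By Cauchy--Schwarz, the left side of the claim is $\lesssim\cE(T)^{1/2}$. It does not depend on the coupling, so we may let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
\emph{Step 1. A priori bound.}
Suppose the first two equations of \eqref{eq:closed} hold. The computation of \eqref{eq:energy} remains valid, with no error term, when all processes of the second system are replaced by zero. Let $f^0_i=\ell'(0,b_i)$. By \eqref{eq:coco}, for constants $c,c'>0$,
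\[
2fZ-\gamma f^2\ge cf^2-c'(f^0)^2+2f^0Z .
\]
Also $|\av{f^0Z}|=|\frac1n\sum_if_i^0\,a_i\cdot\hat x|\lesssim\cE^{1/2}$. Therefore
\begin{equation}\label{eq:apriori}
\cE'\le-\kappa\cE-c\gamma_0\av{f^2}+O(1)+2\gamma\big(\E[g\,\chi g]-\E[g^\sharp\chi g^\sharp]\big).
\end{equation}
The last term vanishes for a solution. Then $\cE(t)+\int^te^{-\kappa(t-s)}\av{f^2}\dif s\lesssim1$. Since $C(t,t)\lesssim\cE(t)$ and $\omega_i=a_i\cdot\hat x+\int R\gamma F_i$, solutions of either kind have size $O(1)$. Uniqueness of $\hat x(t)$ and $\bm V(t,t)$ follows from Proposition~\ref{prop:stab}, with $t_1\to-\infty$ in the stationary case.

\emph{Step 2. Existence from time zero.}
Map an input to $(\omega^\sharp,R^\sharp,C^\sharp)$, where $\omega^\sharp_i=a_i\cdot\hat x+\int R^\sharp\gamma F_i$. Let $\nu(t)=|\omega(t)|^2/n+C(t,t)$. Lemmas~\ref{lem:one} and~\ref{lem:G} give
\[
\nu^\sharp(t)\lesssim1+\int_0^t\Big(1+\sup_{r\le s}\nu(r)\Big)\dif s .
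\]
So for large $B$ the closed convex set $\{\nu(t)\le Be^{Bt}\text{ for all }t\}$ is mapped into itself. Its image is locally equicontinuous by Lemma~\ref{lem:G}. The map is continuous for locally uniform convergence. Indeed, given $N$, the expectations defining $F_i$, $\chi$ and $V_\lambda$ depend continuously on finitely many values of the kernels and paths, and Lemma~\ref{lem:one} provides domination. The Schauder--Tychonoff theorem gives a fixed point, and a fixed point is a solution.

\emph{Step 3. Stationary existence.}
Take stationary $(R,C)$ with $C(0)\le B$. Let $x$ minimize \eqref{eq:efferm} for these kernels, and choose $\omega_i$ with $\E Z_i=a_i\cdot x$. The first-order condition is $\delta x+\sum_ia_iF_i=0$, so $\hat x=x$. By Proposition~\ref{prop:eff} and strong convexity, $\omega$ is bounded and depends continuously on $(R,C)$. Here and below, Lemma~\ref{lem:one}(i) lets us truncate the past uniformly.

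As in Step 2, the map $(R,C)\mapsto(R^\sharp,\theta C^\sharp)$, with $\theta=\min\{1,B/C^\sharp(0)\}$, has a fixed point. At that point the last term of \eqref{eq:apriori} equals $-2\gamma(1-\theta)\E[g^\sharp\chi g^\sharp]$. This is nonpositive by Lemma~\ref{lem:one}(iii) and stationarity. As $\cE'=0$, we get $C^\sharp(0)\lesssim\cE\lesssim1$, with a constant independent of $B$. For large $B$ this forces $\theta=1$.
\end{proof}

\section{SGD with one sample removed}\label{sec:loo}

In this section and the next, time is restricted to $[0,T]$ with $T=O(\log^2n)$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $\|X\|_{L^p}\lesssim_{p,\eta}n^\eta Y$ for all $p\ge1$ and $\eta>0$, uniformly in free indices and times. This relation is preserved by products, conditional expectations, integrals over $[0,T]$, and maxima of polynomially many terms.

The Gaussian $L^p$ Poincar\'e inequality gives, for a fixed vector $v$ and matrix $M$,
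\begin{equation}\label{eq:conc}
v\cdot a\prec\frac{|v|}{\sqrt n},\qquad a^TMa-\tr\Sigma M\prec\min\Big\{\frac{\|M\|}{\sqrt n},\frac{\|M\|_F}n\Big\}.
\end{equation}
For a unit vector $u\in\R^n$, the norm $|A^Tu|$ has mean at most one and is a $K/\sqrt n$-Lipschitz function of Gaussians. A net argument shows that $\|A\|\lesssim1$, in every $L^p$ and w.o.p. So the data are regular w.o.p.

Fix $\eta_0>0$ with $\gamma_1L(1+\eta_0)^2<2$. Replace the loss by zero for every sample with $|a_i|^2>1+\eta_0$, and regard this flag as part of the label. The assumptions are preserved, and w.o.p.\ no sample is affected. Now every gradient step is nonexpansive, and visits to flagged samples can be discarded.

\subsection{Embedding into continuous time}

Give the samples independent rate-one Poisson clocks $N_i$, whose order of ringing is $i_0,i_1,\dots$. Let $x(0)=x_0$ and
\[
\dif x(t)=-\gamma\delta x\dif t-\gamma\sum_ia_i\,\ell'(z_i(t),b_i)\dif N_i(t),\qquad z_i(t)=a_i\cdot x(t-).
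\]
Let $U(t,s)=\partial x(t)/\partial x(s)$. It is the decay factor times the ordered product of the matrices $I-\gamma\ell''(z_j)a_ja_j^T$ over the visits in $(s,t]$. Put $y=x-\E_0x$. A superscript $(i)$ means that sample $i$ is deleted, and $e_i=x-x^{(i)}$.

The estimates below also hold if one sample has already been deleted. Those about sample $i$ also hold if one deterministic point is added to $N_i$, since they use only that this clock is independent and has $O_\prec(1)$ points.

\begin{lemma}[Linear estimate]\label{lem:lin}
Let $a_{(1)},\dots,a_{(m)}$ be the samples visited, in order. Consider
\[
v_{k+1}=\theta_k\big(v_k+(\epsilon_k-h_k\zeta_k)a_{(k)}\big),\qquad\zeta_k=a_{(k)}\cdot v_k,
\]
where $0<\theta_k\le1$ and $0\le h_k\le\gamma_1L(1+\eta_0)$. There is $\Lambda\prec1$, not depending on $\theta,h,\epsilon,v_1$, such that
\[
\max_k|v_k|+|\zeta|\le\Lambda(|v_1|+|\epsilon|).
\]
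\end{lemma}

\begin{proof}
We have $|v_{k+1}|^2-|v_k|^2\le-ch_k\zeta_k^2+O(|\epsilon_k\zeta_k|+\epsilon_k^2)$. Summing gives
\[
\max_k|v_k|^2+|h\zeta|^2\lesssim|v_1|^2+|\epsilon||\zeta|+|\epsilon|^2 .
\]
Let $H$ be the Gram matrix of the $a_{(k)}$. Each sample occurs $O_\prec(1)$ times, so $\|H\|\prec1$. Multiply $H$ entrywise by the correlation matrix with entries $\theta_l\cdots\theta_{k-1}$ for $l<k$. This does not increase the norm. Taking the strictly lower triangular part then costs a factor $O(\log m)$ \cite{KP}. Unrolling the recursion therefore gives $|\zeta|\le\Lambda'(|v_1|+|\epsilon|+|h\zeta|)$ with $\Lambda'\prec1$. Combine the two inequalities.
\end{proof}

\begin{lemma}[Leave-one-out expansion]\label{lem:loo}
Simultaneously for all times and indices, $|x|\prec\sqrt n$, and $|e_i|$, $|z_i|$ and $|\ell'(z_i)|$ are $O_\prec(1)$. Moreover,
\begin{equation}\label{eq:loo}
e_i(t)=-\int_0^t\gamma(s)\,\ell'(z_i(s))\,U^{(i)}(t,s)a_i\dif N_i(s)+r_i(t),\qquad|r_i(t)|\prec n^{-1/2}.
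\end{equation}
Also $a_j\cdot e_i\prec n^{-1/2}$ for $j\ne i$, and the matrix with columns $e_1(t),\dots,e_n(t)$ has operator norm $O_\prec(1)$.
\end{lemma}

\begin{proof}
Write $\ell'(z)=\ell'(0)+hz$ with $h\in[0,L]$. Lemma~\ref{lem:lin} then gives $|x|,|x^{(i)}|\prec\sqrt n$. So $a_i\cdot x^{(i)}\prec1$ by \eqref{eq:conc}. By nonexpansiveness, $|e_i|$ can increase only at a visit of $i$, and then by at most $\gamma|a_i||\ell'(a_i\cdot x^{(i)})|$. This proves the first sentence.

Let $\tilde e_i$ be the first term on the right of \eqref{eq:loo}. Up to scalar factors there are only polynomially many matrices $U^{(i)}(t,s)$, and they are independent of $a_i$. Hence $a_j\cdot\tilde e_i\prec n^{-1/2}$ for $j\neq i$. The remainder $r_i=e_i-\tilde e_i$ does not jump at visits of $i$. At a visit of $j\ne i$, Taylor's formula shows that it follows the recursion of Lemma~\ref{lem:lin} with source $O((a_j\cdot\tilde e_i)^2)=O_\prec(1/n)$. There are $O_\prec(n)$ visits, so $|r_i|\prec n^{-1/2}$. The bound on $a_j\cdot e_i$ follows.

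Finally, linearize around $x$ instead of $x^{(i)}$. All the $e_i$ then follow the recursion with the same coefficients $h_k$. The sources for $e_i$ are $O_\prec(1)$ at visits of $i$ and $O_\prec(1/n)$ elsewhere. The first parts have disjoint supports for different $i$. The second parts form a matrix of Frobenius norm $O_\prec(1)$. Lemma~\ref{lem:lin} gives the operator norm bound.
\end{proof}

The bounds on $\ell'(z_i)$ and on the Gram matrix also give
\begin{equation}\label{eq:holder}
|x(t)-x(s)|^2\prec1+n|t-s|,
\end{equation}
simultaneously for all $s,t$.

\begin{lemma}\label{lem:embed}
For $k\le nT$, $|x_k-x(k/n)|\prec n^{1/4}$.
\end{lemma}

\begin{proof}
Let $\tau_k$ be the time of the visit with index $i_k$, so that $\tau_k-k/n\prec n^{-1/2}$. Both $x_k$ and $x(\tau_k-)$ evolve by a gradient step followed by a scalar decay. Their step sizes differ by $O_\prec(n^{-1/2})$, and the ratio of their cumulative decays is $\varrho_k=1+O_\prec(n^{-1/2})$. Hence $\varrho_kx(\tau_k-)$ follows \eqref{eq:sgd} up to sources $O_\prec(n^{-1/2})\,a_{i_k}$. By Lemma~\ref{lem:lin} it is within $O_\prec(1)$ of $x_k$. Now use $|x|\prec\sqrt n$ and \eqref{eq:holder}.
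\end{proof}

\subsection{Concentration}

Let $u$ be a random vector with $|u|\prec1$ that depends only on the data other than sample $j$, on the clocks, and on independent copies of the clocks. Then \eqref{eq:conc} and \eqref{eq:loo} give
\begin{equation}\label{eq:ue}
u\cdot e_j\prec n^{-1/2}.
\end{equation}
The same bound holds after averaging $e_j$ over any subset of the clocks. To see this, replace those clocks by independent copies inside $e_j$ and integrate over the copies.

\begin{lemma}\label{lem:conc}
Let $M$ be deterministic with $\|M\|\lesssim1/n$, and let $\cR$ be a statistic. Each of the variables
\[
\cR(x(t)),\qquad y(t)^TMy(s),\qquad\tr MU(t,s)
\]
changes by $O_\prec(1/n)$ when one sample is deleted, and is within $O_\prec(n^{-1/2})$ of its mean.
\end{lemma}

\begin{proof}
The second claim follows from the first by Burkholder's inequality, on revealing the triples $(a_j,b_j,N_j)$ one at a time.

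Both kinds of statistic have $\|\nabla^2\cR\|\lesssim1/n$ and $|\nabla\cR(x^{(j)})|\prec n^{-1/2}$. Also $|My^{(j)}|\prec n^{-1/2}$ and $y-y^{(j)}=e_j-\E_0e_j$. So Taylor's formula and \eqref{eq:ue} handle the first two variables.

For the third, let $U^{[j]}$ be $U$ with the factors of sample $j$ omitted and the other factors unchanged. Then $U-U^{[j]}$ has rank $O_\prec(1)$ and norm at most $2$, so it contributes $O_\prec(1/n)$. At the $k$th remaining visit, the coefficients of $U^{[j]}$ and $U^{(j)}$ differ by
\[
D_k=\gamma\,\ell'''(a_{(k)}\cdot x^{(j)})\;a_{(k)}\cdot e_j+O_\prec(1/n)=O_\prec(n^{-1/2}).
\]
Let $D=\operatorname{diag}(D_k)$. Duhamel's formula, applied twice, gives
\begin{equation}\label{eq:duh}
U^{[j]}-U^{(j)}=-S_1DS_2+S_3DS_4DS_2,\qquad\text{and so}\qquad\|U^{[j]}-U^{(j)}\|\prec n^{-1/2}.
\end{equation}
Here the $S_r$ are solution maps of Lemma~\ref{lem:lin}, and have norm $O_\prec(1)$. The maps $S_1:\epsilon\mapsto v$, $S_2:v\mapsto\zeta$ and $S_4:\epsilon\mapsto\zeta$ belong to the system without $j$, and $S_3$ is the analogue of $S_1$ for $U^{[j]}$.

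The quadratic term in \eqref{eq:duh} has rank $O_\prec(n)$ and norm $O_\prec(1/n)$, so it contributes $O_\prec(1/n)$. The linear term contributes $\sum_kc_k\,a_{(k)}\cdot e_j+O_\prec(1/n)$, where the $c_k=O_\prec(1/n)$ do not depend on sample $j$. Insert \eqref{eq:loo}. The sequence $(a_{(k)}\cdot r_j)_k$ has Euclidean norm $O_\prec(n^{-1/2})$ by Lemma~\ref{lem:lin}, and so does $(c_k)_k$. Thus the remainder contributes $O_\prec(1/n)$. Each visit of $j$ contributes $O_\prec(1)$ times $u\cdot a_j$, where $u$ is the image of $(c_k)_k$ under the transpose of a map of type $S_2$. This $u$ is independent of $a_j$ and has norm $O_\prec(n^{-1/2})$. By \eqref{eq:conc} the contribution is $O_\prec(1/n)$.
\end{proof}

\subsection{Gaussian fluctuations given the data}

The mean prediction $a_i\cdot\E_0x^{(i)}$ need not be Gaussian. The fluctuations around it are.

\begin{lemma}\label{lem:clt}
Fix times $s_1,\dots,s_k$ and deterministic matrices with $\|M_r\|\le1$. Let $X_r=a_i^TM_ry^{(i)}(s_r)$, and let $\xi$ be a centered Gaussian vector with covariance
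\[
c_{rq}=\E_0\big[y(s_r)^TM_r^T\Sigma M_qy(s_q)\big].
\]
Then
\[
\sup_\Psi\big|\E_0\Psi(X)-\E_0\Psi(\xi)\big|\prec k^{O(1)}n^{-1/2},
\]
where $\Psi$ ranges over functions whose derivatives of orders $1$ to $3$ are bounded by $1+|\cdot|^2$. The same holds with $a_i$ replaced by a fresh sample and $y^{(i)}$ by $y$.
\end{lemma}

\begin{proof}
We work in the system without sample $i$, drop the superscript, write $a=a_i$, and suppress powers of $k$. It suffices to prove
\begin{equation}\label{eq:stein}
\E_0[X_rH(X)]=\sum_qc_{rq}\,\E_0\partial_qH(X)+O_\prec(n^{-1/2}),
\end{equation}
uniformly over $H$ whose derivatives of orders $0$ to $2$ grow at most quadratically. Indeed, \eqref{eq:stein} and Gaussian integration by parts show that the $u$-derivative of $\E_0\Psi(\sqrt uX+\sqrt{1-u}\,\xi)$ is $O_\prec(n^{-1/2}u^{-1/2})$.

\emph{Step 1. Integration by parts in the clocks.}
Write $y(s_r)=\sum_jd_j$, where the $d_j$ are the martingale increments obtained by revealing the clocks in order, given the data. Each $d_j$ is a difference of two averages of $e_j(s_r)$. So $|d_j|\prec1$, and \eqref{eq:ue} applies to $d_j$. Also $d_j$ is orthogonal to every variable that does not depend on $N_j$.

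Let $X^j$ be $X$ with $y$ replaced by $y-e_j$. It does not depend on $N_j$. Since $a$ is independent of the system, $X-X^j$ and $a^TM_rd_j$ are $O_\prec(n^{-1/2})$. Therefore
\[
\E_0[X_rH(X)]=\sum_j\E_0\big[a^TM_rd_j\,(H(X)-H(X^j))\big]=\sum_q\E_0\big[a^TB_qa\;\partial_qH(X)\big]+O_\prec(n^{-1/2}),
\]
where $B_q=\sum_jM_rd_j\,e_j(s_q)^TM_q^T$. The operator norm bound in Lemma~\ref{lem:loo} gives $\|B_q\|_F\prec\sqrt n$. By \eqref{eq:conc} we may replace $a^TB_qa$ by
\[
\tr\Sigma B_q=\sum_jd_j^TMe_j(s_q),\qquad M=M_r^T\Sigma M_q .
\]

\emph{Step 2. Identification of the trace.}
Let $H_1=\partial_qH$, and evaluate $y$ and $e_j$ at $s_q$ unless indicated. The same orthogonality gives
\[
\E_0\big[y(s_r)^TMy\;H_1(X)\big]=\E_0\big[\tr(\Sigma B_q)H_1(X)\big]+\sum_j\E_0\big[d_j^TM(y-e_j)\,(H_1(X)-H_1(X^j))\big].
\]
We have $y-e_j=y^{(j)}-\E_0e_j$ and $\|M\|\lesssim1/n$. So \eqref{eq:ue} gives $d_j^TM(y-e_j)\prec1/n$, and the last sum is $O_\prec(n^{-1/2})$. On the left, Lemma~\ref{lem:conc} lets us replace $y(s_r)^TMy$ by $c_{rq}$. This proves \eqref{eq:stein}. Every error was bounded using only the growth bounds on $H$, which gives the uniformity.
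\end{proof}

\section{Main technical argument}\label{sec:main}

Set $\bar U=\E_0U$ and $\bm Q(t,s)=\E_0[y(t)y(s)^T]$. Define an input on $[0,T]$ by
\begin{equation}\label{eq:trueinput}
\omega_i(t)=a_i\cdot\E_0x^{(i)}(t),\qquad R=\tr\Sigma\bar U,\qquad C=\tr\Sigma\bm Q .
\end{equation}
The kernel $R$ is passive. Indeed, for $p(t)=\sum_{s_k\le t}c_kU(t,s_k)v$, the quantity $w|p|^2$ can increase only at the times $s_k$. So its jumps at those times have nonnegative sum. Averaging over $v\sim N(0,\Sigma)$ and over the clocks gives \eqref{eq:passive}.

In the next proposition, $Z_i,\chi,\hat x,\bm G,\bm V$ are built from \eqref{eq:trueinput} as in Section~\ref{sec:hsgd}, with $\hat x(0)=x_0$.

\begin{proposition}\label{prop:approx}
For deterministic $M$ with $\|M\|\le1$,
\begin{equation}\label{eq:three}
\frac{|\E_0x(t)-\hat x(t)|}{\sqrt n},\qquad\frac1n\tr M(\bar U-\bm G)(t,s),\qquad\frac1n\tr M(\bm Q-\bm V)(t,s)
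\end{equation}
are $O_\prec(n^{-1/2})$. The input \eqref{eq:trueinput} has size $O_\prec(1)$ and error $O_\prec(n^{-1/8})$.
\end{proposition}

\begin{proof}
\emph{Step 1. Each prediction is a one-sample process.}
Multiply \eqref{eq:loo} by $a_i$, and use \eqref{eq:conc} and Lemma~\ref{lem:conc}. This shows that $z_i$ solves \eqref{eq:Z} exactly, with clock $N_i$ and with a field equal to
\[
\omega_i(t)+a_i\cdot y^{(i)}(t)+O_\prec(n^{-1/2})
\]
at any fixed time and at the points of $N_i$.

Condition on $N_i$ and apply Lemma~\ref{lem:one}(ii) and Lemma~\ref{lem:clt}. The bound in the latter is uniform in $\Psi$, so $\Psi$ may depend on the data. We obtain the following replacement rule. In the $\E_0$-expectation of $\ell'(z_i(t))$, of its first derivatives in the field, or of its product with another such value or with $a_i^TMy^{(i)}(s)$, we may replace the projections of $y^{(i)}$ by the Gaussians of Lemma~\ref{lem:clt}. The cost is $O_\prec(n^{-1/2})$, and $z_i$ becomes $Z_i$.

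In particular $\E_0\ell'(z_i(t))-F_i(t)\prec n^{-1/2}$. Taking expectations in \eqref{eq:Z} then gives $a_i\cdot\E_0x(t)-\E Z_i(t)\prec n^{-1/2}$. Since $\E_0x$ solves \eqref{eq:xhat} with $\E_0\ell'(z_i)$ in place of $F_i$, and $\|A\|\prec1$, the first bound in \eqref{eq:three} follows. So does the first condition in \eqref{eq:approx}, with error $O_\prec(n^{-1/2})$.

\emph{Step 2. Inverting the linear equation.}
Let $\mathcal D=\partial_t+\gamma(\delta+n\Sigma\chi)$. Suppose a matrix path $\bm W$ starts at zero and satisfies $\frac1n\tr M\mathcal D\bm W(t)\prec n^{-1/2}$ for all deterministic $\|M\|\le1$. We claim that $\frac1n\tr M\bm W(t)\prec n^{-1/2}$.

Duhamel's formula gives $\bm W(t)=\int\bm G(t,u)\mathcal D\bm W(u)\dif u$. The matrix $\bm G(t,u)$ depends on the data. But by Lemma~\ref{lem:G} it is a bounded multiple of $I$ plus an integral, with bounded coefficients, of the deterministic projections $\mathbf 1\{n\Sigma>\mu\}$ over $0\le\mu\le K^2$. Minkowski's inequality proves the claim.

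\emph{Step 3. The propagator.}
Fix $s$, and let $\zeta_i(t)=a_i^TU(t-,s)Ma_i$. Then
\[
\partial_t\,\frac1n\tr M\bar U=-\frac{\gamma\delta}n\tr M\bar U-\frac\gamma n\sum_i\E_0\big[\ell''(z_i(t))\zeta_i(t)\big].
\]
Separating the visits of sample $i$ gives
\[
U(t-,s)=U^{[i]}(t-,s)-\int_{(s,t)}\gamma(u)\ell''(z_i(u))\,U^{[i]}(t-,u)a_ia_i^TU(u-,s)\dif N_i(u).
\]
Use \eqref{eq:duh}, \eqref{eq:conc} and Lemma~\ref{lem:conc}. With $v(t)=\tr M\Sigma\bar U(t,s)$, extended by zero before $s$, we get
\[
\zeta_i(t)=v(t)-\int_{(s,t)}R(t,u)\gamma(u)\ell''(z_i(u))\zeta_i(u)\dif N_i(u)+O_\prec(n^{-1/2}).
\]
This is the linearization of \eqref{eq:Z}. By Lemma~\ref{lem:one}(i), $\ell''(z_i)\zeta_i$ is within $O_\prec(n^{-1/2})$ of the derivative of $\ell'(z_i)$ in the field direction $v$. By Step 1, its average over $i$ and the clocks is $\chi v+O_\prec(n^{-1/2})$. Thus $\frac1n\tr M\mathcal D\bar U\prec n^{-1/2}$. Since $\mathcal D\bm G=0$, Step 2 gives the second bound in \eqref{eq:three}.

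\emph{Step 4. The covariance.}
Fix $s$. Let a superscript $+$ mean that a point at time $t$ is added to the clock of sample $i$. Mecke's formula gives
\[
\partial_t\,\frac1n\tr M\bm Q(t,s)=-\frac{\gamma\delta}n\tr M\bm Q-\frac\gamma n\sum_i\E_0\big[\ell'(z_i(t))\,(y(s)^TMa_i)^+\big].
\]
Now $y=y^{(i)}+e_i-\E_0e_i$. By \eqref{eq:loo}, \eqref{eq:conc}, Lemma~\ref{lem:conc} and Steps 1 and 3,
\[
y(s)^TMa_i=y^{(i)}(s)^TMa_i-\int_0^sk(u)\big(\ell'(z_i(u))\dif N_i(u)-F_i(u)\dif u\big)+O_\prec(n^{-1/2}),
\]
where $k(u)=\gamma(u)\tr M\Sigma\bm G(s,u)$.

Apply the replacement rule. The first term becomes a Gaussian variable whose covariance with $g(u)$ is $\tr M\Sigma\bm Q(u,s)$. By Gaussian integration by parts, it contributes $\chi$ applied to this function of $u$. Hence
\[
\frac1n\tr M\mathcal D\bm Q(t,s)=\gamma(t)\Big\langle f(t)\Big(\int_0^sk\,\varphi\Big)^+\Big\rangle+O_\prec(n^{-1/2}).
\]
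Multiplying \eqref{eq:Y} by $Y_\lambda(s)$ and using Mecke's formula shows that $\bm V$ satisfies the same identity with no error. Step 2 gives the third bound in \eqref{eq:three}.

\emph{Step 5. Size and error.}
The size is $O_\prec(1)$ by Lemma~\ref{lem:loo}. Taking $M=n\Sigma/K^2$ in \eqref{eq:three} shows that $R-R^\sharp$ and $C-C^\sharp$ are $O_\prec(n^{-1/2})$. These differences, and $\E Z_i-a_i\cdot\hat x$, are H\"older continuous in time with polynomially bounded constants. So the bounds hold simultaneously for all times. Since $|R-R^\sharp|\le2e^{-\kappa(t-s)}$ as well, the second condition in \eqref{eq:approx} holds with error $O_\prec(n^{-1/4})$.

For the third, take a grid of mesh $n^{-1/4}$. On this grid, the covariance matrices given by $C$ and $C^\sharp$ differ by $O_\prec(n^{-1/4})$ in operator norm. Their square roots therefore differ by $O_\prec(n^{-1/8})$. Apply both square roots to one standard Gaussian vector, and extend each process off the grid by its conditional law. By \eqref{eq:holder} and \eqref{eq:Ybd}, each process moves by $O_\prec(n^{-1/8})$ in $L^2$ within a grid interval. This is the required coupling.
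\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Suppose first that $t\le2\log^2n$. By Lemmas~\ref{lem:embed} and~\ref{lem:conc},
\[
\cR(x_{\lfloor tn\rfloor})=\E_0\cR(x(t))+O_\prec(n^{-1/4}).
\]
For a quadratic, $\E_0\cR(x(t))=\cR[\E_0x(t),\bm Q(t,t)]$ exactly. For a test risk the same holds up to $O_\prec(n^{-1/2})$, by Lemma~\ref{lem:clt} applied to a fresh sample. By \eqref{eq:three}, we may replace $\E_0x$ and $\bm Q$ by the $\hat x$ and $\bm V$ of the input \eqref{eq:trueinput}. Propositions~\ref{prop:approx} and~\ref{prop:stab} then let us pass to the exact solution. For any $\eta>0$, the total error in both terms of the theorem is at most $n^{-1/16+\eta}$ w.o.p.

For larger $t$, choose $t_1\in\frac1n\mathbb N$ with $\log^2n\le t-t_1\le2\log^2n$. Restart SGD from $0$ at step $nt_1$, with the same indices. Each step of \eqref{eq:sgd} contracts distances by the factor $1-\kappa/n$ and moves the origin by $O_\prec(1)$. Hence $|x_{nt_1}|\prec n$, uniformly in $t_1$, and the two runs differ at time $t$ by $O_\prec(n^{-10})$.

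Apply Proposition~\ref{prop:approx} to the restarted run. Proposition~\ref{prop:stab} compares the resulting input, which starts at $t_1$, with the exact solution, which starts at $0$ and has size $O(1)$. The extra term $e^{-\kappa\log^2n}$ is negligible. No constant depends on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For a stationary solution, \eqref{eq:closed} and \eqref{eq:leff} give $F_i=\leff'(a_i\cdot\hat x_\infty,b_i)$, and \eqref{eq:xhat} gives $\delta\hat x_\infty+\sum_ia_iF_i=0$. This is the first-order condition for \eqref{eq:efferm}, which is strongly convex by Proposition~\ref{prop:eff}. Now compare the stationary solution with the solution started at $x_0$. Proposition~\ref{prop:stab}, with $\varepsilon=0$, $t_1=0$ and $\kappa=\gamma\delta$, shows that they differ by $O(e^{-\gamma\delta t})$. Combine this with Theorem~\ref{thm:dyn}.
\end{proof}

\section{Examples where the noise helps}\label{sec:ex}

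\begin{proof}[Proof of Theorem~\ref{thm:examples}]
In both parts $\ell=\rho(z-b)$, with $\rho'$ bounded, odd and nondecreasing. Write $\tilde a=\sqrt d\,a$ and $r=a\cdot x-b$. We let $d\to\infty$ first and $\alpha\to\infty$ second. Constants in this proof do not depend on $\alpha$.

\emph{Step 1. Reduction to population equations.}
In $L^2$, and with probability tending to one,
\begin{equation}\label{eq:ulln}
\sup_x\Big|\frac1n\sum_i\tilde a_i\rho'(r_i)-\E\,\tilde a\rho'(r)\Big|+\sup_x\Big|\frac1n\sum_i\rho'(r_i)^2-\E\rho'(r)^2\Big|\lesssim\sqrt{\frac{\log\alpha}\alpha}.
\end{equation}
To see this, write $\rho'$ and $\rho'^2$ as integrals of threshold functions against measures of bounded variation. Thresholds of $a_i\cdot x-b_i$ produce at most $e^{O(d\log\alpha)}$ patterns on the sample. Symmetrization and a union bound over the patterns give \eqref{eq:ulln}.

Given the data, the process $x(t)$ is a contraction and has a unique invariant law. By contraction and Lemma~\ref{lem:embed}, $x_k$ can be coupled within $O_\prec(n^{1/4})$ of a vector $x$ with this law. By Lemma~\ref{lem:conc}, $x\cdot\beta/d$ and $|x|^2/d$ concentrate in every $L^p$ around deterministic values. The generator has mean zero under the invariant law. Apply it to $x$ and to $|x|^2$, and divide by $\alpha\sqrt d$ and $n$ respectively:
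\begin{equation}\label{eq:balance}
\E_0\Big[\frac x{\alpha\sqrt d}+\frac1n\sum_i\tilde a_i\rho'(r_i)\Big]=0,\qquad
\E_0\Big[\frac{2|x|^2}{\alpha d}+\frac1n\sum_i\big(2(a_i\cdot x)\rho'(r_i)-|a_i|^2\rho'(r_i)^2\big)\Big]=0 .
\end{equation}
The function $\E[(a\cdot x)\rho'(r)]$ grows linearly in $|x|/\sqrt d$. So \eqref{eq:ulln} and the second identity bound the concentration values, uniformly for large $\alpha$. At any limit point of these values,
\begin{equation}\label{eq:pop}
\E[(a\cdot\beta)\rho'(r)]=0,\qquad2\,\E[(a\cdot x)\rho'(r)]=\E\rho'(r)^2 .
\end{equation}

\emph{Step 2. Part (a).}
Let $e=(x-\beta)/\sqrt d$ and $q=|e|^2$. Gaussian integration by parts gives $\E\,\tilde a\rho'(r)=h(q)e$, where $h(q)=\E\rho''(r)$ is continuous and positive for $q>0$. Then \eqref{eq:pop} gives $2qh(q)=\E\rho'(r)^2$. This fails at $q=0$. So $q$ and $h(q)$ are bounded below for large $\alpha$. The first identity in \eqref{eq:balance} and \eqref{eq:ulln} now give $|\E_0e|\lesssim\sqrt{\log\alpha/\alpha}$, as claimed.

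Next suppose a minimizer has $|e|^2\le c/\log\alpha$ for a small constant $c$. With high probability, every submatrix formed from at most $d$ rows $\tilde a_i$ has squared norm $O(d\log\alpha)$. Hence fewer than $d$ samples have $|\tilde a_i\cdot e|>\frac12$. For all other samples, $\rho'(r_i)$ has the same value as at $x=\beta$. Therefore
\[
\frac1n\sum_i\tilde a_i\rho'(r_i)=\xi+O\big(\sqrt{\log\alpha}/\alpha\big),
\]
where $\xi\sim N(0,\rho'(1)^2I/n)$ is the value of the left side at $\beta$. The vector $\xi$ has norm of order $\alpha^{-1/2}$ and is asymptotically orthogonal to $\beta$. But the first-order condition makes the left side a multiple of $\beta/\sqrt d+e$. For large $\alpha$ this is impossible.

\emph{Step 3. Part (b), SGD.}
Let $\eta$ be small, and set
\[
\rho(0)=\rho'(0)=0,\qquad\rho''(r)=e^{-r^2/2\eta^2},\qquad p=\tfrac12(1-\eta^{3/2}).
\]
Let $b=a\cdot\beta/p$ with probability $p$, and $b=0$ otherwise. Write
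\[
m=x\cdot\beta/d,\qquad \bar m=1/p-m,\qquad q=|x|^2/d-m^2,\qquad s^2=\eta^2+q,\qquad \psi(u)=\frac u{\sqrt{u^2+s^2}} .
\]
For $r\sim N(0,v)$ we have $\E\rho''(r)=\eta/\sqrt{\eta^2+v}$. So \eqref{eq:pop} becomes
\[
(1-p)\psi(m)=p\,\psi(\bar m),\qquad2q\eta\Big(\frac{1-p}{\sqrt{m^2+s^2}}+\frac p{\sqrt{\bar m^2+s^2}}\Big)=\E\rho'(r)^2 .
\]
In the rest of the proof, constants do not depend on $\eta$.

The first equation gives $0<m<\bar m$, hence $\bar m\ge1$, and $\psi(\bar m)-\psi(m)\le2\eta^{3/2}$. As $\bar m\ge1$, the right side of the second equation is of order $\eta^2$. With $D=\sqrt{m^2+s^2}$ we get $\eta D\lesssim q\lesssim\eta$, and so $D\le2$. On $[m,m+D]$ we have $\psi'\gtrsim s^2/D^3\gtrsim\eta/D^2$. Thus
\[
\eta^{3/2}\gtrsim\frac\eta{D^2}\min\{\bar m-m,\,D\}.
\]
For small $\eta$ the minimum cannot be $D$. So $\bar m-m\lesssim\sqrt\eta$, which gives $m=1+O(\sqrt\eta)$. Therefore $\cR=(m-1)^2+q\lesssim\eta$ at every limit point. The same bound holds for $x_k$ once $\alpha$ is large.

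\emph{Step 4. Part (b), gradient flow.}
We have $\rho(r)=\eta\sqrt{\pi/2}\,|r|+O(\eta^2)$. The population loss at $x$, minus its value at $0$, is therefore
\[
\eta\Big((1-p)\sqrt{m^2+q}+p\sqrt{\bar m^2+q}-1\Big)+O(\eta^2)\ \ge\ \eta^{5/2}\frac{|x|}{\sqrt d}-O(\eta^2),
\]
by the triangle inequality. Integrate \eqref{eq:ulln} along the segment from $0$ to $x$. For large $\alpha$, the average training loss satisfies the same lower bound with $\eta^{5/2}/2$ in place of $\eta^{5/2}$.

Along gradient flow from $0$, with any nonnegative ridge parameter, the training loss never exceeds its initial value. Hence $|x|/\sqrt d\lesssim\sqrt\eta$ and $\cR\ge1-O(\sqrt\eta)$ at all times. Choose $\eta$ small in terms of $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGJ} G.~Ben Arous, R.~Gheissari and A.~Jagannath. High-dimensional limit theorems for SGD: effective dynamics and critical scaling. \emph{NeurIPS}, 2022.

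\bibitem{CCM} M.~Celentano, C.~Cheng and A.~Montanari. The high-dimensional asymptotics of first order methods with random data. arXiv:2112.07572, 2021.

\bibitem{Chatterjee} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36, 2008.

\bibitem{CPPS} E.~Collins-Woodfin, C.~Paquette, E.~Paquette and I.~Seroussi. Hitting the high-dimensional notes: an ODE for SGD learning dynamics on GLMs and multi-index models. arXiv:2308.08977, 2023.

\bibitem{DDB} A.~Dieuleveut, A.~Durmus and F.~Bach. Bridging the gap between constant step size stochastic gradient descent and Markov chains. \emph{Ann. Statist.} 48, 2020.

\bibitem{EBBLY} N.~El Karoui, D.~Bean, P.~Bickel, C.~Lim and B.~Yu. On robust regression with high-dimensional predictors. \emph{Proc. Natl. Acad. Sci.} 110, 2013.

\bibitem{FW} Z.~Fan and L.~Wang. High-dimensional learning dynamics of multi-pass stochastic gradient descent in multi-index models. arXiv:2601.21093, 2026.

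\bibitem{GTMKZ} C.~Gerbelot, E.~Troiani, F.~Mignacco, F.~Krzakala and L.~Zdeborov\'a. Rigorous dynamical mean-field theory for stochastic gradient descent methods. \emph{SIAM J. Math. Data Sci.} 6, 2024.

\bibitem{KLY} R.~Kleinberg, Y.~Li and Y.~Yuan. An alternative view: when does SGD escape local minima? \emph{ICML}, 2018.

\bibitem{KP} S.~Kwapie\'n and A.~Pe{\l}czy\'nski. The main triangle projection in matrix spaces and its applications. \emph{Studia Math.} 34, 1970.

\bibitem{MU} F.~Mignacco and P.~Urbani. The effective noise of stochastic gradient descent. \emph{J. Stat. Mech.}, 2022.

\bibitem{NI} S.~Nishiyama and M.~Imaizumi. High-dimensional limit of stochastic gradient flow via dynamical mean-field theory. arXiv:2602.06320, 2026.

\bibitem{PLPP} C.~Paquette, K.~Lee, F.~Pedregosa and E.~Paquette. SGD in the large: average-case analysis, asymptotics, and stepsize criticality. \emph{COLT}, 2021.

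\bibitem{PPAP} C.~Paquette, E.~Paquette, B.~Adlam and J.~Pennington. Homogenization of SGD in high-dimensions: exact dynamics and generalization properties. arXiv:2205.07069, 2022.

\bibitem{PPAP2} C.~Paquette, E.~Paquette, B.~Adlam and J.~Pennington. Implicit regularization or implicit conditioning? Exact risk trajectories of SGD in high dimensions. \emph{NeurIPS}, 2022.

\bibitem{TAH} C.~Thrampoulidis, E.~Abbasi and B.~Hassibi. Precise error analysis of regularized M-estimators in high dimensions. \emph{IEEE Trans. Inform. Theory} 64, 2018.

\end{thebibliography}
\end{document}
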